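\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sD}{\mathscr D}
\newcommand{\sL}{\mathscr L}
\newcommand{\sN}{\mathscr N}
\newcommand{\sU}{\mathscr U}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bal}{\bm{\alpha}}
\newcommand{\bla}{\bm{\lambda}}
\newcommand{\bnu}{\bm{\nu}}

\begin{document}

\title[A short proof of uniform stability]{A short proof of analyticity and uniform stability in the inverse problem for Dirac operators}
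\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hryniv's theorem that the square integrable AKNS potential of a Dirac operator on $[0,1]$ depends analytically and uniformly Lipschitz continuously on two spectra. The potential is recovered from the weight $(S^2+C^2)^{-1}$, where $S$ and $C$ are the characteristic functions. No norming constants, Riesz bases or implicit function theorem are needed, and the Lipschitz constant is explicit. The companion theorem for one spectrum and the norming constants follows as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof that the inverse spectral problem for Dirac operators on $[0,1]$ is analytic and uniformly stable. The operators in question are generated by the AKNS expression
\[
 \ell_Q=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\frac{d}{dx}+Q(x),
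 \qquad Q=\begin{pmatrix}q_3&q_1\\ q_1&-q_3\end{pmatrix},
\]
with real-valued $q_1,q_3\in L_2(0,1)$. We write $\sD_1(Q)$ and $\sD_2(Q)$ for its self-adjoint realizations on functions $(y_1,y_2)^{\mathrm t}$ satisfying $y_1(0)=y_1(1)=0$ and $y_1(0)=y_2(1)=0$, respectively.

The spectra of these two operators determine $Q$, and the admissible pairs of spectra were described by Albeverio, Hryniv, and Mykytyuk~\cite{AHM}. Hryniv~\cite{H} proved that $Q$ is an analytic function of the two spectra and is Lipschitz continuous on every bounded set of uniformly separated data. Uniform stability for Sturm--Liouville operators had been obtained shortly before by Savchuk and Shkalikov~\cite{SS}. Among later works, Korotyaev and Zhang~\cite{KZ} show by methods of nonlinear analysis that the two-spectra mapping is a real-analytic bijection, and Bessonov and Gubkin~\cite{BG} prove uniform estimates on the half-line, in weighted $L_1$-norms and in terms of the Schur function.

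The proof in~\cite{H} goes from the two spectra to the norming constants, and from these to the Krein equation. Both steps rely on a theorem on uniformly bounded families of Riesz bases of exponentials~\cite{Hriesz}. The first step also uses an implicit function analysis of entire functions with prescribed zeros~\cite{HM}, and the second is carried out in the space of triangular Hilbert--Schmidt operators.

Here we follow the chain
\[
 \text{two spectra}\ \mapsto\ (S,C)\ \mapsto\ w=\frac1{S^2+C^2}\ \mapsto\ Q,
\]
where $S$ and $C$ are the characteristic functions of $\sD_1(Q)$ and $\sD_2(Q)$. The point is that the discrete spectral measure can be replaced by the density~$w$. The operator in the Krein equation is then a truncated convolution with symbol $w$, and its uniform positivity, for which Riesz bases were needed, follows from an upper bound on $|S|$ and $|C|$. The remaining work consists of two elementary estimates of an infinite product on the real line.

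The tools are classical. The system and the integral equation used below are due to Krein~\cite{K}, and $w$ is the continuous analogue of the Bernstein--Szeg\H{o} weight; see Denisov~\cite[Sects.~4--6]{D}. Lemmas~\ref{lem:u} and~\ref{lem:krein} belong to that theory, and Lemma~\ref{lem:Gamma} is a version of the stability of the Krein equation shown in~\cite{H}. The dependence of $S$ on its zeros is known to be analytic~\cite{HM} and Lipschitz on balls (Buterin~\cite{B}, who also uses the product~\eqref{eq:Sa}); we get both properties by multiplying the product out. Our contribution is the route through $w$ and the short proofs of the estimates it requires. Apart from textbook analysis, we use without proof only Proposition~\ref{pro:AHM}, which says that the inverse mappings are well defined.

Section~\ref{sec:pre} contains the statements and the basic facts on the Krein system. In Section~\ref{sec:weight} we express $Q$ through $w$, and in Section~\ref{sec:two} we express $w$ through the spectra, which completes the proof of the main theorem. Section~\ref{sec:norm} deduces the companion result for norming constants.

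\emph{Notations.} We identify $Q$ with $q:=q_1-\ri q_3\in L_2(0,1)$. Unlabelled norms are $L_2$-, $\ell_2$-, or operator norms. Functions on an interval are extended by zero, and $\chi_x$ is the indicator of $(0,x)$. We put
\[
 \hat f(\la):=\int_{\bR}f(t)\re^{2\ri\la t}\,dt,
 \qquad\text{so that}\qquad \|\hat f\|^2=\pi\|f\|^2 .
\]
By the Paley--Wiener theorem, the Hardy space $H^2$ of the upper half-plane is $\{\hat f: f\in L_2(0,\infty)\}$. Analytic means real-analytic, that is, locally given by a norm-convergent power series.

\section{Preliminaries and main results}\label{sec:pre}

\subsection{Spectral data}
Let $\mathbf s=(s_1,s_2)^{\mathrm t}$ be the solution of $\ell_Q\mathbf s=\la\mathbf s$ with $\mathbf s(0,\la)=(0,1)^{\mathrm t}$. The entire functions $S(\la):=s_1(1,\la)$ and $C(\la):=s_2(1,\la)$ are real on $\bR$. Their zeros are the eigenvalues $\la_n$ of $\sD_1(Q)$ and $\mu_n$ of $\sD_2(Q)$, respectively. The norming constants are $\al_n:=\|\mathbf s(\cdot,\la_n)\|^{-2}$. We use the coordinates
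\[
 \la_n=\pi n+a_n,\qquad \mu_n=\pi(n+\tfrac12)+b_n,\qquad \al_n=1+\beta_n,\qquad n\in\bZ.
\]
Let $\sN$ be the set of pairs $\bnu=((\la_n),(\mu_n))$ with $a,b\in\ell_2$ and $\la_n<\mu_n<\la_{n+1}$ for all $n$. Let $\sL$ be the set of strictly increasing sequences $\bla=(\la_n)$ with $a\in\ell_2$, and $\sA$ the set of positive sequences $\bal=(\al_n)$ with $\beta\in\ell_2$. In the coordinates $\rho:=(a,b)$, $a$, and $\beta$, these are open subsets of real Hilbert spaces, and they carry the corresponding metrics.

\begin{proposition}[\cite{AHM}]\label{pro:AHM}
The mappings $Q\mapsto\bnu$ and $Q\mapsto(\bla,\bal)$ are bijections from the set of real AKNS potentials with entries in $L_2(0,1)$ onto $\sN$ and onto $\sL\times\sA$, respectively.
\end{proposition}

\subsection{Main results}
Denote by $\sN(h,r)$ the set of $\bnu\in\sN$ such that $\|\rho\|\le r$ and
\[
 \mu_n-\la_n\ge h,\qquad \la_{n+1}-\mu_n\ge h,\qquad n\in\bZ.
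\]
Every point of $\sN$ lies in some $\sN(h,r)$. The following is the main theorem of~\cite{H} (Theorem~2.1 there), supplemented by a bound on the constant.

\begin{theorem}\label{thm:main}
The inverse spectral mapping $\bnu\mapsto Q$ is analytic on $\sN$. For all $h\in(0,\pi/2)$ and $r>0$ it is Lipschitz continuous on $\sN(h,r)$, with constant at most $c_0h^{-8}\re^{c_0r/h}$, where $c_0$ is an absolute constant.
\end{theorem}

Next, let $\sL(h,r)\subset\sL$ be given by $\la_{n+1}-\la_n\ge h$ and $\|a\|\le r$, and let $\sA(h',r')\subset\sA$ be given by $\al_n\ge h'$ and $\|\beta\|\le r'$. The next statement is Theorem~2.2 of~\cite{H}. There it is a step towards Theorem~\ref{thm:main}; here it is a consequence.

\begin{theorem}\label{thm:norm}
The mapping $(\bla,\bal)\mapsto Q$ is analytic on $\sL\times\sA$. It is Lipschitz continuous on $\sL(h,r)\times\sA(h',r')$ for all $h\in(0,\pi)$ and $h',r,r'>0$.
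\end{theorem}

\subsection{The Krein system}
In terms of $u:=\re^{\ri\la x}(s_2-\ri s_1)$ and $v:=\re^{\ri\la x}(s_2+\ri s_1)$, the equation for $\mathbf s$ reads
\[
 u'=qv,\qquad v'=2\ri\la v+\bar q u,\qquad u(0,\la)=v(0,\la)=1 .
\]
For real $\la$ we have $v=\re^{2\ri\la x}\bar u$, and therefore
\begin{equation}\label{eq:u}
 u'=q\,\re^{2\ri\la x}\,\bar u,\qquad |u|^2=s_1^2+s_2^2\qquad(\la\in\bR).
\end{equation}

\begin{lemma}\label{lem:u}
If $\Im\la\ge0$, then
\begin{equation}\label{eq:ubound}
 \re^{-\|q\|}\le|u(x,\la)|\le\re^{\|q\|}.
\end{equation}
Moreover, $u(x,\la)=1+\hat g_x(\la)$, where $g_x$ is supported in $[0,x]$, depends continuously on $x$ in $L_2$, and satisfies
\begin{equation}\label{eq:g}
 g_x=\chi_xq+\int_0^x q(t)\,\overline{g_t(t-\cdot)}\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Since $(|u|^2-|v|^2)'=4\Im\la\,|v|^2\ge0$, we have $|v|\le|u|$ and thus $|u'|\le|q||u|$. Gronwall's inequality, applied in both directions, gives~\eqref{eq:ubound}.

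The reflection $f\mapsto\overline{f(t-\cdot)}$ is an isometry of $L_2(0,t)$. Hence successive approximations solve the Volterra equation~\eqref{eq:g} in $C([0,1];L_2(\bR))$, the $j$-th correction having norm at most $\|q\|^{j+1}/j!$, and they preserve the support condition. Taking Fourier transforms in~\eqref{eq:g}, we see that for real $\la$ the function $1+\hat g_x(\la)$ solves the same initial value problem~\eqref{eq:u} as $u$. So the two agree for real $\la$ and, being entire, for all $\la$.
\end{proof}

In particular, $C-\ri S=\re^{-\ri\la}(1+\hat g_1)$. As $S$ and $C$ are real on $\bR$, the Riemann--Lebesgue lemma yields
\begin{equation}\label{eq:asymp}
 S(\la)=\sin\la+o(\re^{|\Im\la|}),\qquad C(\la)=\cos\la+o(\re^{|\Im\la|}),\qquad|\la|\to\infty .
\end{equation}

\section{Stability of the inverse spectral problem: the weight}\label{sec:weight}

For real $\la$ put $w_x(\la):=|u(x,\la)|^{-2}$. By Lemma~\ref{lem:u}, $w_x-1=\hat k_x$ for some $k_x\in L_2(\bR)$. We drop the index when $x=1$, so that
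\begin{equation}\label{eq:w}
 w=\frac1{S^2+C^2}=1+\hat k .
\end{equation}

\begin{lemma}\label{lem:krein}
For every $x\in(0,1]$ the Krein equation
\begin{equation}\label{eq:krein}
 g_x+k+k*g_x=0\qquad\text{a.e. on }(0,x)
\end{equation}
holds, and for almost every $x\in(0,1)$ we have
\begin{equation}\label{eq:q}
 q(x)=-k(x)-(k*g_x)(x).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:u}, the functions $u(t,\cdot)^{-1}-1$ and $u(t,\cdot)^{-2}-1$ are products of $\hat g_t$ and bounded analytic functions in the upper half-plane. They therefore lie in $H^2$, with norms bounded uniformly in $t$.

On the real line, $(1+\hat g_x)(1+\hat k_x)-1=1/\overline{u(x,\cdot)}-1$. The right-hand side is conjugate to an $H^2$-function, so $g_x+k_x+k_x*g_x$ vanishes on $(0,\infty)$. On $(0,x)$ this relation involves only the values of $k_x$ on $(-x,x)$. To obtain~\eqref{eq:krein}, it thus suffices to show that $k_x=k$ there.

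From~\eqref{eq:u} we get $\partial_tw_t=-2\Re\bigl(q\,\re^{2\ri\la t}u^{-2}\bigr)$, whence
\[
 w_x-w=G+\overline G,\qquad G(\la):=\int_x^1q(t)\,\re^{2\ri\la t}\,u(t,\la)^{-2}\,dt .
\]
Writing $u^{-2}=1+(u^{-2}-1)$ and using Minkowski's inequality, we find that $\re^{-2\ri\la x}G\in H^2$. Hence $G$ and $\overline G$ are transforms of functions supported in $[x,\infty)$ and $(-\infty,-x]$, respectively, and $k_x=k$ on $(-x,x)$.

Now let $0<y<x$. Only the values $t>y$ contribute to the integral in~\eqref{eq:g} on the interval $(y,x)$. With $m:=\max_t\|g_t\|$, two applications of the Cauchy--Schwarz inequality give
\[
 \Bigl|\frac1{x-y}\int_y^x(g_x-q)\Bigr|
 \le\frac{m}{\sqrt{x-y}}\int_y^x|q|\le m\|q\|_{L_2(y,x)}\to0\qquad(y\uparrow x).
\]
By~\eqref{eq:krein}, $g_x-q=-(q+k)-k*g_x$ on $(0,x)$, and $k*g_x$ is continuous. So~\eqref{eq:q} holds at every Lebesgue point $x$ of $q+k$.
\end{proof}

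We now regard these two relations as a formula for $q$. For an arbitrary $k\in L_2(-1,1)$, define operators in $L_2(0,1)$ by
\[
 (Kf)(s):=\int_0^1k(s-t)f(t)\,dt,\qquad T_x:=I+\chi_xK\chi_x,\quad x\in[0,1].
\]
Let $\sU$ be the set of those $k$ for which all the $T_x$ are invertible. For $k\in\sU$ put
\[
 \Gamma(k)(x):=-k(x)+\int_0^1k(x-t)\,(T_x^{-1}\chi_xk)(t)\,dt,\qquad x\in(0,1).
\]

\begin{lemma}\label{lem:Gamma}
The set $\sU$ is open and $\Gamma:\sU\to L_2(0,1)$ is analytic. For $\eps\in(0,1]$ and $R>0$, the set of $k$ with $I+K\ge\eps I$ and $\|k\|\le R$ lies in $\sU$, and $\Gamma$ is Lipschitz continuous on it with constant $(1+R/\eps)^2$.
\end{lemma}

\begin{proof}
The Hilbert--Schmidt norm of $K$ is at most $\|k\|$. Hence $T_x$ is norm continuous in $x$, and $k\mapsto(T_x)$ is a continuous affine mapping into the Banach algebra $\sB$ of continuous operator-valued functions on $[0,1]$. Inversion in $\sB$ is analytic on the open set of invertible elements. Also, the trilinear mapping
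\[
 (k^1,A,k^2)\mapsto\int_0^1k^1(x-t)\,(A_x\chi_xk^2)(t)\,dt
\]
from $L_2(-1,1)\times\sB\times L_2(-1,1)$ to $C[0,1]$ has norm at most $1$. This proves the first claim.

If $I+K\ge\eps I$, then $T_x\ge\eps I$, so $\|T_x^{-1}\|\le1/\eps$. For two such functions $k$ and $\tilde k$, the resolvent identity gives $\|T_x^{-1}-\tilde T_x^{-1}\|\le\eps^{-2}\|k-\tilde k\|$. Changing one argument of the trilinear mapping at a time, we obtain the constant $1+2R/\eps+R^2/\eps^2$.
\end{proof}

Return to the function $k$ of~\eqref{eq:w}, restricted to $(-1,1)$. By Plancherel's theorem,
\begin{equation}\label{eq:pos}
 \bigl((I+K)f,f\bigr)=\frac1\pi\int_{\bR}w\,|\hat f|^2\,d\la\ge(\inf w)\,\|f\|^2,\qquad f\in L_2(0,1).
\end{equation}
Since $\inf w>0$ by~\eqref{eq:ubound}, we have $k\in\sU$. Equation~\eqref{eq:krein} says that $T_xg_x=-\chi_xk$, and so~\eqref{eq:q} becomes
\begin{equation}\label{eq:qGamma}
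 q=\Gamma(k).
\end{equation}

\section{Reconstruction from two spectra}\label{sec:two}

It remains to see how $w$ depends on the spectra. For real $a\in\ell_2$ set
\begin{equation}\label{eq:Sa}
 S_a(\la):=\sin\la\,\prod_{n\in\bZ}\Bigl(1-\frac{a_n}{\la-\pi n}\Bigr).
\end{equation}
The product converges absolutely by the Cauchy--Schwarz inequality, and $S_a$ is an entire function with zeros $\pi n+a_n$. The characteristic functions are
\begin{equation}\label{eq:SC}
 S(\la)=S_a(\la),\qquad C(\la)=-S_b(\la-\pi/2).
\end{equation}
Indeed, $S/S_a$ is entire because the $\la_n$ are distinct zeros of $S$. On the circles $|\la|=\pi(N+\frac12)$, as $N\to\infty$, we have $S/\sin\la\to1$ by~\eqref{eq:asymp}, and $S_a/\sin\la\to1$ because $\sum_n|a_n|/|\la-\pi n|\to0$, both uniformly. By the maximum principle, $S/S_a\equiv1$. The same argument applies to $-C(\la+\pi/2)$.

Let $X:=L_2(\bR)\cap L_\infty(\bR)$, equipped with the larger of the two norms.

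\begin{lemma}\label{lem:prod}
The mapping $a\mapsto S_a-\sin$ is analytic from $\ell_2$ to $X$. There is an absolute constant $c$ such that, whenever $\|a\|,\|\tilde a\|\le r$,
\[
 \|S_a\|_{L_\infty(\bR)}\le\re^{cr},\qquad \|S_a-S_{\tilde a}\|_X\le c\,\re^{cr}\|a-\tilde a\|.
\]
\end{lemma}

\begin{proof}
Multiplying out~\eqref{eq:Sa} gives $S_a-\sin=\sum_{j\ge1}(-1)^jP_j(a,\dots,a)$, where
\[
 P_j(a^1,\dots,a^j)(\la):=\frac{\sin\la}{j!}
 \sum_{n_1,\dots,n_j\ \text{distinct}}\ \prod_{l=1}^j\frac{a^l_{n_l}}{\la-\pi n_l}.
\]
All the claims follow once we show that the $j$-linear mapping $P_j$ from $\ell_2$ to $X$ has norm at most $c^j/j!$.

Put $\kappa(t):=\min\{1,1/|t|\}$ and $U_a(\la):=\sum_n|a_n|\,\kappa(\la-\pi n)$. For real $\la$, at most one of the distinct indices $n_l$ satisfies $|\la-\pi n_l|<1$, and its denominator is absorbed by $\sin\la$. Therefore
\begin{equation}\label{eq:Pj}
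 |P_j(a^1,\dots,a^j)|\le U_{a^1}\cdots U_{a^j}/j! .
\end{equation}
By the Cauchy--Schwarz inequality,
\[
 U_a(\la)^2\le\Bigl(\sum_n\kappa(\la-\pi n)^{4/3}\Bigr)\sum_na_n^2\,\kappa(\la-\pi n)^{2/3}.
\]
The first sum is bounded in $\la$, and $\kappa^{2/3}\in X$. Hence the norms of $U_a$ in $L_4(\bR)$ and $L_\infty(\bR)$ are at most $c\|a\|$, where we take $c\ge\sqrt\pi$. Now~\eqref{eq:Pj} gives the required bound in $L_\infty$ for all $j$, and in $L_2$ for $j\ge2$. Finally, $\|P_1(a)\|=\sqrt\pi\,\|a\|$, because the functions $\sin\la/(\la-\pi n)$ are orthogonal in $L_2(\bR)$ and have norm $\sqrt\pi$.
\end{proof}

The separation of the spectra enters only through the next lemma.

\begin{lemma}\label{lem:lower}
If $\bnu\in\sN(h,r)$, then $S^2+C^2\ge\delta^2$ on $\bR$, where $\delta:=\frac h\pi\,\re^{-\pi r/h}$.
\end{lemma}

\begin{proof}
A real number $\la$ is at distance at least $h/2$ either from all the $\la_n$ or from all the $\mu_n$. By~\eqref{eq:SC} the two cases are alike, and we consider the first. Then
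\[
 \sum_n\frac1{(\la-\la_n)^2}\le2\sum_{j\ge0}\frac1{h^2(j+\frac12)^2}=\frac{\pi^2}{h^2}.
\]
Choose $m\in\bZ$ with $|\la-\pi m|\le\pi/2$. Using $|1+t|\le\re^{|t|}$ and the Cauchy--Schwarz inequality, we get from~\eqref{eq:Sa}
\[
 |S(\la)|=\Bigl|\frac{\sin\la}{\la-\pi m}\Bigr|\,|\la-\la_m|
 \prod_{n\ne m}\Bigl|1+\frac{a_n}{\la-\la_n}\Bigr|^{-1}
 \ge\frac2\pi\cdot\frac h2\cdot\re^{-\pi r/h}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $D:=S^2+C^2$. By~\eqref{eq:SC} and Lemma~\ref{lem:prod},
\[
 D-1=(S-\sin)(S+\sin)+(C-\cos)(C+\cos)
\]
is an analytic $X$-valued function of $\bnu\in\sN$. By Lemma~\ref{lem:lower}, $D$ is invertible in $L_\infty(\bR)$. Hence $\hat k=(1-D)D^{-1}$ is analytic in $\bnu$ with values in $L_2(\bR)$. By~\eqref{eq:qGamma} and Lemma~\ref{lem:Gamma}, $q$ is analytic as well.

Now let $\bnu,\tilde\bnu\in\sN(h,r)$ and $M:=\re^{cr}$. The same two lemmas give
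\[
 \delta^2\le D\le2M^2,\qquad\|D-\tilde D\|\le4cM^2\|\rho-\tilde\rho\|,\qquad\|D-1\|\le4cM^2r,
\]
the last bound being the case $\tilde\rho=0$ of the previous one. Since $w-\tilde w=(\tilde D-D)/(D\tilde D)$, it follows that
\[
 \|k-\tilde k\|\le4cM^2\delta^{-4}\|\rho-\tilde\rho\|,\qquad\|k\|\le R:=4cM^2r\delta^{-2}.
\]
Moreover, \eqref{eq:pos} shows that $I+K\ge\eps I$ with $\eps:=1/(2M^2)$. By Lemma~\ref{lem:Gamma},
\[
 \|q-\tilde q\|\le4cM^2\delta^{-4}(1+R/\eps)^2\,\|\rho-\tilde\rho\|.
\]
As $cr\le M$ and $\delta\le1$, the constant here is at most $324\,cM^{12}\delta^{-8}$. For $h<\pi/2$ this does not exceed $c_0h^{-8}\re^{c_0r/h}$ with an absolute $c_0$.
\end{proof}

\section{Reconstruction from norming constants}\label{sec:norm}

The norming constants are linked to $w$ by a quadrature formula, which is a form of a theorem of de Branges~\cite[Theorem~22]{dB}.

\begin{lemma}\label{lem:quad}
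For every $\phi\in C_0^\infty(-1,1)$,
\[
 \frac1\pi\int_{\bR}\hat\phi\,w\,d\la=\sum_n\al_n\hat\phi(\la_n).
\]
\end{lemma}

\begin{proof}
By linearity we may assume that $\hat\phi$ is real on $\bR$. Put $F:=\hat\phi/\bigl(S(C-\ri S)\bigr)$; then $\Im F=\hat\phi\,w$ on $\bR$. With a dot denoting the derivative in $\la$, integration of $(\dot s_1s_2-s_1\dot s_2)'=s_1^2+s_2^2$ gives $\dot S(\la_n)C(\la_n)=1/\al_n$. By~\eqref{eq:ubound}, $|C-\ri S|\ge\re^{\Im\la-\|q\|}$ in the closed upper half-plane. The only singularities of $F$ there are thus at most simple poles at the $\la_n$, with residues $\al_n\hat\phi(\la_n)$.

Since $\hat\phi=O(|\la|^{-2}\re^{2|\Im\la|})$, we see from~\eqref{eq:asymp} that $F=O(N^{-2})$ on the upper semicircles $|\la|=\pi(N+\frac12)$. Integrating over the boundaries of the half-discs, indented at the $\la_n$, and letting $N\to\infty$, we obtain
\[
 \mathrm{V.p.}\int_{\bR}F\,d\la=\pi\ri\sum_n\al_n\hat\phi(\la_n).
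\]
It remains to take imaginary parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Subtracting from Lemma~\ref{lem:quad} its special case $Q=0$, we find that, in the sense of distributions on $(-1,1)$,
\begin{align*}
 k(t)&=\sum_n\bigl(\al_n\re^{-2\ri\la_nt}-\re^{-2\pi\ri nt}\bigr)\\
 &=\sum_n\beta_n\re^{-2\pi\ri nt}+\sum_{j\ge1}\frac{(-2\ri t)^j}{j!}\sum_n(1+\beta_n)\,a_n^j\,\re^{-2\pi\ri nt}.
\end{align*}
By Parseval's identity, the last line is a power series in $(a,\beta)$ with values in $L_2(-1,1)$ whose terms of degree $j$ in $a$ have multilinear norms at most $\sqrt2\cdot2^j/j!$. It is therefore analytic, and Lipschitz continuous on bounded sets. (This also justifies the rearrangement, which is clear for truncated $a$ and $\beta$ and passes to the limit.) In view of~\eqref{eq:qGamma} and Lemma~\ref{lem:Gamma}, we only need a lower bound for $I+K$ that is uniform on $\sL(h,r)\times\sA(h',r')$.

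Given $(\bla,\bal)$ in this set, put $\tilde\mu_n:=(\la_n+\la_{n+1})/2$. Then $((\la_n),(\tilde\mu_n))\in\sN(h/2,2r)$. By Theorem~\ref{thm:main}, applied to this pair and to the spectra of the zero potential, the corresponding potential satisfies $\|\tilde q\|\le p$ with $p$ depending only on $h$ and $r$. By~\eqref{eq:u} and~\eqref{eq:ubound}, its weight and norming constants obey $\tilde w\ge\re^{-2p}$ and $\tilde\al_n\le\re^{2p}$.

If $f\in C_0^\infty(0,1)$, then $|\hat f|^2=\hat\phi$ on $\bR$ for some $\phi\in C_0^\infty(-1,1)$. Using~\eqref{eq:pos} and applying Lemma~\ref{lem:quad} to both potentials, we get
\begin{align*}
 \bigl((I+K)f,f\bigr)=\sum_n\al_n|\hat f(\la_n)|^2
 &\ge h'\re^{-2p}\sum_n\tilde\al_n|\hat f(\la_n)|^2\\
 &=\frac{h'\re^{-2p}}\pi\int_{\bR}\tilde w\,|\hat f|^2\,d\la\ge h'\re^{-4p}\|f\|^2 .
\end{align*}
By density, $I+K\ge h'\re^{-4p}I$, as required.
\end{proof}

\begin{thebibliography}{99}

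\bibitem{AHM} S.~Albeverio, R.~Hryniv, and Ya.~Mykytyuk,
Inverse spectral problems for Dirac operators with summable potentials,
\emph{Russian J. Math. Phys.} \textbf{12} (2005), no.~4, 406--423; arXiv:math/0701158.

\bibitem{BG} R.~V.~Bessonov and P.~V.~Gubkin,
Direct and inverse spectral continuity for Dirac operators,
arXiv:2505.00485.

\bibitem{dB} L.~de~Branges,
\emph{Hilbert Spaces of Entire Functions},
Prentice-Hall, Englewood Cliffs, NJ, 1968.

\bibitem{B} S.~A.~Buterin,
On the uniform stability of recovering sine-type functions with asymptotically separated zeros,
arXiv:2110.00526.

\bibitem{D} S.~A.~Denisov,
Continuous analogs of polynomials orthogonal on the unit circle and Krein systems,
\emph{Int. Math. Res. Surv.} (2006), Art.~ID 54517; arXiv:0908.4049.

\bibitem{Hriesz} R.~O.~Hryniv,
Uniformly bounded families of Riesz bases of exponentials, sines, and cosines,
\emph{Math. Notes} \textbf{87} (2010), no.~4, 510--520.

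\bibitem{H} R.~O.~Hryniv,
Analyticity and uniform stability in the inverse spectral problem for Dirac operators,
arXiv:1102.2942 (2011).

\bibitem{HM} R.~O.~Hryniv and Ya.~V.~Mykytyuk,
On zeros of some entire functions,
\emph{Trans. Amer. Math. Soc.} \textbf{361} (2009), no.~4, 2207--2223.

\bibitem{KZ} E.~Korotyaev and Z.~Zhang,
Inverse problems for Zakharov--Shabat operators and their isomorphisms,
arXiv:2512.09413; Part~II, arXiv:2611.28652.

\bibitem{K} M.~G.~Krein,
Continuous analogues of propositions on polynomials orthogonal on the unit circle,
\emph{Dokl. Akad. Nauk SSSR} \textbf{105} (1955), 637--640 (in Russian).

\bibitem{SS} A.~M.~Savchuk and A.~A.~Shkalikov,
Inverse problems for Sturm--Liouville operators with potentials in Sobolev spaces: uniform stability,
\emph{Funct. Anal. Appl.} \textbf{44} (2010), no.~4, 270--285.

\end{thebibliography}
\end{document}
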